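\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wk}{\stackrel{\mathcal{D}}{\rightarrow}}
\newcommand{\fz}{\textbf{F}$_{\mathbf{0}}$}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Pathwise Proof of Convergence to the Tail Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  After an extreme observation, a suitably normalized Markov chain is
  approximated by its tail chain. Papastathopoulos, Strokorb, Tawn and
  Butler proved this for general location and scale normings, which
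  allow for both asymptotic dependence and asymptotic independence. We
  give a short elementary proof of their theorem under its original
  assumptions. When the chains for all thresholds are generated from
  one sequence of uniform variables, the theorem becomes a passage to
  the limit in a recursion for real numbers. The same argument gives
  their theorem for negatively dependent chains and, with one
  assumption fewer, their theorem for non-negative chains.
\end{abstract}

\section{Introduction}

When a Markov chain is used to model temperatures, river flows or
financial returns, an assessment of risk depends on what the chain does
in the steps that follow a very large value. The \emph{tail chain}
answers this question in the limit. \citet{Smith92} and
\citet{Perfekt94} found that it is a random walk when consecutive
states are asymptotically dependent. Their theory was developed in
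terms of update functions by \citet{Segers07} and \citet{JS14}, in
terms of transition kernels by \citet{RZ13}, and for Markov trees by
\citet{Segers20}. General results that pass from convergence of kernels
to convergence of chains are older, see \citet{Karr75}.

Asymptotically independent chains need other normalizations.
\citet{KS15} treated regularly varying scale normings. \citet{PSTB17}
admitted the location and scale normings of conditional extreme value
theory \citep{HT04,HR07}. Their main result, Theorem~\ref{thm:main}
below, identifies the weak limit of
\begin{align*}
  \left\{\frac{X_t-a_t(X_0)}{b_t(X_0)} \,:\, t=1,2,\dots\right\}
  \,\bigg\vert\, X_0>u
\end{align*}
as $u\to\infty$. It has since been extended to higher-order chains
\citep{PCT24} and to decomposable graphical models \citep{CP23}.

The usual proof of such a result is an induction on joint laws. At each
step the last state is integrated out of a test function, which leaves
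an integral in which the integrand and the measure both depend on $u$.
\citet{PSTB17} handle it by proving that the integrands converge
locally uniformly. For this and for the passage to the limit they use
three further lemmas, on tightness, on compositions, and on integrals
with varying integrands. The shortest versions of the induction that we
know are those for linear norming in \citet[Theorem~3.1]{RZ13} and
\citet[Theorem~2.1]{JS14}. They meet the same integral, and appeal at
each step to a form of the extended continuous mapping theorem.

The aim of this note is to show that this integral can be avoided. We
generate the conditioned chains for all thresholds, including their
initial states, from the same uniform variables, and then fix one
outcome. The induction now concerns numbers, and reads as follows. If
the normalized state at time $t$ converges, then the state itself tends
to infinity. Hence the next innovation converges, and hence so does the
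normalized state at time $t+1$. The one auxiliary fact is the
convergence of quantile functions, whose few lines of proof are
included. No tightness estimate, uniform convergence of integrals or
extended continuous mapping theorem is used.

The ingredients are not new. The quantile coupling is the classical
proof of Skorokhod's representation theorem on the line
\citep[Theorem~25.6]{Bill95}. The closest antecedent for tail chains is
\citet[Proposition~2.4]{RZ13}, who use such a representation to show,
for linear norming, that a convergent kernel has a pointwise convergent
update function. \citet{Segers07} and \citet{JS14} take such an update
function as their hypothesis, and drive the chain and the tail chain by
the same innovations. The algebraic identity~\eqref{eq:recursion} below
occurs as a change of variables in \citet[Lemma~4]{PSTB17}. What we add
is the observation that, for general normings and with no additional
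assumption, the whole proof can be carried out on a single sample path.

\textbf{Organization of the paper.} Section~\ref{sec:results} states
the main theorem and its counterpart for non-negative chains.
Section~\ref{sec:examples} has two examples, and
Section~\ref{sec:extensions} deals with negative dependence. The proofs
are in Section~\ref{sec:proofs} and do not depend on the examples.
Results in papers available on arXiv are cited by their numbers there.

\textbf{Some notation.} We identify a distribution on $\RR$ with its
distribution function and write $\wk$ for weak convergence. The
quantile function of $G$ is $G^\leftarrow(p)=\inf\{x : G(x)\ge p\}$ for
$0<p<1$. As $G$ is non-decreasing and right-continuous,
\begin{align}\label{eq:inverse}
  G^\leftarrow(p)\le x \quad\Longleftrightarrow\quad p\le G(x).
\end{align}
In particular, $G^\leftarrow(U)$ has distribution $G$, written
$G^\leftarrow(U)\sim G$, if $U$ is uniform on $(0,1)$. All norming
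functions are measurable. Where they are left unspecified, we take the
location to be $0$ and the scale to be $1$.

\section{Statement of theoretical results}\label{sec:results}

Throughout, $\{X_t : t=0,1,\dots\}$ is a real-valued homogeneous Markov
chain with transition kernel $\pi$. It need not be stationary. The
assumptions and their labels are those of \citet{PSTB17}.

\begin{description}[wide=0pt]
\item[Assumption \fz] \emph{(initial state)}\\
  We have $\Pr(X_0>u)>0$ for every $u$. For some norming function
  $\sigma>0$ and some distribution $H_0$ on $[0,\infty)$, the
  distribution functions
  \begin{align*}
    L_u(x)=\Pr\big(X_0\le u+\sigma(u)x \mid X_0>u\big)
  \end{align*}
  satisfy $L_u\wk H_0$ as $u\to\infty$.
\end{description}

\paragraph{Case (A) -- Location and scale norming}

\begin{description}[wide=0pt]
\item[Assumption A1] \emph{(one step from an extreme state)}\\
  For some norming functions $a$ and $b>0$ and some non-degenerate
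  distribution $K$ on $\RR$, the distribution functions
  \begin{align*}
    K_w(x)=\pi\big(w,(-\infty,a(w)+b(w)x]\big)
  \end{align*}
  satisfy $K_w\wk K$ as $w\to\infty$.

\item[Assumption A2] \emph{(compatibility of successive normings)}\\
  There are norming functions $a_t$ and $b_t>0$, with $a_1=a$ and
  $b_1=b$, such that the following holds for each $t\ge1$ as
  $v\to\infty$.
  \begin{enumerate}[label=(\alph*)]
  \item $a_t(v)+b_t(v)x\to\infty$ for every $x\in\RR$.
  \item For some continuous functions $\psi^a_t:\RR\to\RR$ and
    $\psi^b_t:\RR\to(0,\infty)$, the remainders
    \begin{align*}
      r^a_t(v,x)&=\frac{a_{t+1}(v)-a(a_t(v)+b_t(v)x)
                  +b_{t+1}(v)\psi^a_t(x)}{b(a_t(v)+b_t(v)x)},\\
      r^b_t(v,x)&=1-\frac{b_{t+1}(v)\psi^b_t(x)}{b(a_t(v)+b_t(v)x)}
    \end{align*}
    tend to $0$, uniformly for $x$ in compact subsets of $\RR$.
  \end{enumerate}
\end{description}

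\begin{theorem}[\citealp{PSTB17}, Theorem~1]\label{thm:main}
  Suppose that \fz, \textbf{A1} and \textbf{A2} hold, and let $t\ge1$.
  As $u\to\infty$, the conditional law of
  \begin{align}\label{eq:vector}
    \left(\frac{X_0-u}{\sigma(u)},\frac{X_1-a_1(X_0)}{b_1(X_0)},\dots,
    \frac{X_t-a_t(X_0)}{b_t(X_0)}\right)
    \quad\text{given } X_0>u
  \end{align}
  converges weakly to the law of $(E_0,M_1,\dots,M_t)$, where
  \begin{align}\label{eq:tailchain}
    M_1=\eps_0,\qquad
    M_{s+1}=\psi^a_s(M_s)+\psi^b_s(M_s)\,\eps_s,\quad s\ge1,
  \end{align}
  and $E_0,\eps_0,\eps_1,\dots$ are independent with $E_0\sim H_0$ and
  $\eps_s\sim K$. In particular, $E_0$ is independent of
  $(M_1,\dots,M_t)$.
\end{theorem}

\paragraph{Case (B) -- Scale norming of non-negative chains}
Now let the state space be $[0,\infty)$ and take $a=a_t=\psi^a_t=0$, so
that $r^a_t=0$. Then \textbf{A2}(a) fails for $x\le0$, and the
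assumptions are changed as follows.

\begin{description}[wide=0pt]
\item[Assumption B1] \emph{(one step from an extreme state)}\\
  Assumption \textbf{A1} holds with $a=0$, and $K$ is concentrated on
  $(0,\infty)$.
\item[Assumption B2] \emph{(compatibility of successive normings)}\\
  There are norming functions $b_t>0$, with $b_1=b$, such that the
  following holds for each $t\ge1$ as $v\to\infty$.
  \begin{enumerate}[label=(\alph*)]
  \item $b_t(v)\to\infty$.
  \item For some continuous $\psi^b_t:(0,\infty)\to(0,\infty)$, we have
    $r^b_t(v,x)\to0$, uniformly for $x$ in compact subsets of
    $(0,\infty)$.
  \end{enumerate}
\end{description}

\begin{theorem}\label{thm:nonneg}
  For a non-negative chain that satisfies \fz, \textbf{B1} and
  \textbf{B2}, the conclusion of Theorem~\ref{thm:main} holds with
  $a_s=0$ and $M_{s+1}=\psi^b_s(M_s)\,\eps_s$ for $s\ge1$.
\end{theorem}

\begin{remark}
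  Theorem~2 of \citet{PSTB17} has the further assumption
  \textbf{B2}(c) that $\sup\{x>0:\psi^b_t(x)\le c\}\to0$ as
  $c\downarrow0$. It serves a second induction, which bounds the mass
  of $M_t$ near zero. On a fixed path it is enough to know that
  $M_t>0$, so both the assumption and the second induction can be
  dropped.
\end{remark}

\section{Examples}\label{sec:examples}

The first example shows the mechanism of the proof in the best-known
case.

\begin{example} \emph{(Heffernan--Tawn normalization)}\\
  Let a positive chain satisfy \fz\ and \textbf{A1} with
  $a(v)=\alpha v$ and $b(v)=v^\beta$, where $0<\alpha<1$ and
  $0\le\beta<1$. Following \citet[Example~2]{PSTB17}, take
  $a_t(v)=\alpha^tv$ and $b_t(v)=v^\beta$. The normalized states
  $m_t=(X_t-\alpha^tX_0)/X_0^\beta$ and the residuals
  $e_t=(X_{t+1}-\alpha X_t)/X_t^\beta$ satisfy the exact recursion
  \begin{align*}
    m_1=e_0,\qquad
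    m_{t+1}=\alpha m_t+\big(\alpha^t+X_0^{\beta-1}m_t\big)^\beta e_t .
  \end{align*}
  In the coupling of Section~\ref{sec:proofs}, $X_0$ tends to infinity
  and each $e_t$ converges to $\eps_t$ on almost every path. The limit
  of the recursion is $M_{t+1}=\alpha M_t+\alpha^{t\beta}\eps_t$.
\end{example}

The uniformity in \textbf{A2}(b) is used just once in the proof, to
evaluate the remainders at a moving point. The second example shows
that pointwise convergence would not suffice.

\begin{example} \emph{(Remainders that converge only pointwise)}\\
  Put $N(v)=1$ for $v<0$ and $N(v)=n$ for $n^2-n\le v<n^2+n$, $n\ge1$,
  except that $N(n^2+1/n)=n+1$ for $n\ge2$. Let $X_0$ be standard
  exponential and
  \begin{align*}
    X_{t+1}=N(X_t)^2+1/N(X_t)+B_t,
  \end{align*}
  where the $B_t$ are $\mathrm{Ber}(1/2)$ variables, independent of
  each other and of $X_0$. With $a_t=a=N^2$ and $b_t=b=1$, assumptions
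  \fz, \textbf{A1} and \textbf{A2}(a) hold, and $K=\mathrm{Ber}(1/2)$.
  For fixed $x$ we have $a(n^2+x)=n^2$ for all large $n$. So, with
  $\psi^a_t=0$ and $\psi^b_t=1$, both remainders vanish at $x$ for all
  large $v$. However, if $n=N(X_0)\ge2$ and $B_0=0$, then $X_1=n^2+1/n$
  and $X_2-a_2(X_0)\ge2n+1$. Thus, for $t=2$, half of the mass
  of~\eqref{eq:vector} escapes to infinity.
\end{example}

\section{Extension to negative dependence}\label{sec:extensions}

A negatively dependent chain may alternate between its upper and lower
tails. Each tail then has its own one-step norming.

\begin{description}[wide=0pt]
\item[Assumption C1] \emph{(one step from either tail)}\\
  The convergence in \textbf{A1} holds as $w\to\infty$ for a triple
  $(a_-,b_-,K_-)$ in place of $(a,b,K)$, and as $w\to-\infty$ for a
  triple $(a_+,b_+,K_+)$.
\end{description}
For $t\ge0$, let $(\widehat a_t,\widehat b_t,\widehat K_t)$ be the
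first triple if $t$ is even and the second if $t$ is odd.
\begin{description}[wide=0pt]
\item[Assumption C2] \emph{(compatibility of successive normings)}\\
  Assumption \textbf{A2} holds with three changes: $(a_1,b_1)=(a_-,b_-)$;
  the limit in (a) is $-\infty$ when $t$ is odd; and
  $\widehat a_t,\widehat b_t$ replace $a,b$ in $r^a_t$ and $r^b_t$.
\end{description}

\begin{theorem}[\citealp{PSTB17}, Theorem~3]\label{thm:negdep}
  Under \fz, \textbf{C1} and \textbf{C2}, the conclusion of
  Theorem~\ref{thm:main} holds with $\eps_s\sim\widehat K_s$ for
  $s\ge0$.
\end{theorem}

The hidden tail chains that \citet{PSTB17} describe through examples
lie outside these three theorems, and we do not consider them.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs for Section~\ref{sec:results}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  \textbf{1st step (coupling).} Let $U,U_0,U_1,\dots$ be independent
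  and uniform on $(0,1)$. Put $E_0=H_0^\leftarrow(U)$ and
  $\eps_t=K^\leftarrow(U_t)$, and define $M_t$ by~\eqref{eq:tailchain}.
  For each threshold $u$, define recursively
  \begin{align}\label{eq:coupling}
    X^u_0=u+\sigma(u)L_u^\leftarrow(U),\qquad
    \eps^u_t=K_{X^u_t}^\leftarrow(U_t),\qquad
    X^u_{t+1}=a(X^u_t)+b(X^u_t)\,\eps^u_t .
  \end{align}
  These are random variables, since $w\mapsto K_w(x)$ is measurable and
  hence, by~\eqref{eq:inverse}, so is $(w,p)\mapsto K_w^\leftarrow(p)$.
  The variable $X^u_0$ has the law of $X_0$ given $X_0>u$. Also, $U_t$
  is independent of $(X^u_0,\dots,X^u_t)$, and
  $a(w)+b(w)K_w^\leftarrow(U_t)\sim\pi(w,\cdot)$ for every $w$. Thus
  $\{X^u_t\}$ has the law of $\{X_t\}$ given $X_0>u$, and the law
  in~\eqref{eq:vector} is that of
  \begin{align*}
    \big(L_u^\leftarrow(U),M^u_1,\dots,M^u_t\big),\qquad\text{where }
    M^u_t=\frac{X^u_t-a_t(X^u_0)}{b_t(X^u_0)} .
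  \end{align*}
  It suffices to show that this vector converges almost surely to
  $(E_0,M_1,\dots,M_t)$.

  \smallskip\noindent\textbf{2nd step (convergence on one path).} Fix
  an outcome for which $H_0^\leftarrow$ is continuous at $U$ and
  $K^\leftarrow$ is continuous at every $U_t$. Almost every outcome
  qualifies, as monotone functions have at most countably many
  discontinuities. By the convergence of quantiles
  (Lemma~\ref{lem:quantile}), $L_u^\leftarrow(U)\to E_0$ as
  $u\to\infty$, and $K_w^\leftarrow(U_t)\to\eps_t$ as $w\to\infty$. In
  particular, for every $t\ge0$, as $u\to\infty$,
  \begin{align}\label{eq:innovation}
    X^u_t\to\infty \quad\Longrightarrow\quad \eps^u_t\to\eps_t .
  \end{align}

  We show that $M^u_t\to M_t$ by induction on $t$. Write $v=X^u_0$.
  Since $v>u$, we have $v\to\infty$, and~\eqref{eq:innovation} gives
  $M^u_1=\eps^u_0\to\eps_0=M_1$.

  Suppose that $M^u_t\to M_t$, and choose numbers $c<M_t<d$. For large
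  $u$ we have $M^u_t\in[c,d]$, so that by \textbf{A2}(a)
  \begin{align}\label{eq:large}
    X^u_t=a_t(v)+b_t(v)M^u_t\ \ge\ a_t(v)+b_t(v)c\ \to\ \infty .
  \end{align}
  Hence $\eps^u_t\to\eps_t$ by~\eqref{eq:innovation}. Next,
  by~\eqref{eq:coupling} and the definition of the remainders,
  \begin{align}
    M^u_{t+1}
    &=\frac{a(X^u_t)-a_{t+1}(v)+b(X^u_t)\,\eps^u_t}{b_{t+1}(v)}\notag\\
    &=\psi^a_t(M^u_t)+\frac{b(X^u_t)}{b_{t+1}(v)}
      \big(\eps^u_t-r^a_t(v,M^u_t)\big)\notag\\
    &=\psi^a_t(M^u_t)+\psi^b_t(M^u_t)\,
      \frac{\eps^u_t-r^a_t(v,M^u_t)}{1-r^b_t(v,M^u_t)} .
      \label{eq:recursion}
  \end{align}
  By \textbf{A2}(b), the remainders tend to $0$ uniformly on $[c,d]$,
  and $\psi^a_t,\psi^b_t$ are continuous. Therefore
  $M^u_{t+1}\to\psi^a_t(M_t)+\psi^b_t(M_t)\,\eps_t=M_{t+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonneg}]
  Use the same construction with $a=a_t=\psi^a_t=0$. It stays in
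  $[0,\infty)$, because each $K_w$ is concentrated there. Since
  $K(0)=0$, relation~\eqref{eq:inverse} gives $\eps_t>0$ for all $t$.
  So every $M_t$ is well defined and positive, and in the induction we
  may choose $0<c<M_t<d$. Then~\eqref{eq:large} holds by
  \textbf{B2}(a), and \textbf{B2}(b) on $[c,d]$ justifies the passage
  to the limit in~\eqref{eq:recursion}.
\end{proof}

\subsection{Auxiliary argument}

The following fact is classical, see for instance
\citet[Lemma~21.2]{vdV98}.

\begin{lemma}\label{lem:quantile}
  Let $G_w$ and $G$ be distributions on $\RR$ with $G_w\wk G$ as
  $w\to\infty$. If $G^\leftarrow$ is continuous at $p\in(0,1)$, then
  $G_w^\leftarrow(p)\to G^\leftarrow(p)$ as $w\to\infty$.
\end{lemma}

\begin{proof}
  Take continuity points $x,y$ of $G$ with $x<G^\leftarrow(p)<y$. Since
  $G^\leftarrow$ is continuous at $p$, there is $p'\in(p,1)$ with
  $G^\leftarrow(p')\le y$. By~\eqref{eq:inverse}, $G(x)<p<p'\le G(y)$.
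  For all large $w$ it follows that $G_w(x)<p<G_w(y)$, and so
  $x<G_w^\leftarrow(p)\le y$. Finally, $x$ and $y$ can be taken
  arbitrarily close to $G^\leftarrow(p)$.
\end{proof}

\subsection{Proof for Section~\ref{sec:extensions}}

\begin{proof}[Proof of Theorem~\ref{thm:negdep}]
  In the proof of Theorem~\ref{thm:main}, use
  $(\widehat a_t,\widehat b_t,\widehat K_t)$ in place of $(a,b,K)$ for
  the step from $t$ to $t+1$, including in the definition of $K_w$.
  With either norming, $X^u_{t+1}$ has conditional law
  $\pi(X^u_t,\cdot)$ given the past, so the first step remains valid.
  Since $(\widehat a_0,\widehat b_0)=(a_1,b_1)$, we still have
  $M^u_1=\eps^u_0$. For even $t$ the second step is unchanged. For odd
  $t$, replace~\eqref{eq:large} by
  $X^u_t\le a_t(v)+b_t(v)d\to-\infty$. Then $\eps^u_t\to\eps_t$ by
  \textbf{C1} and Lemma~\ref{lem:quantile}, applied with $-w$ as the
  index, and~\eqref{eq:recursion} completes the induction as before.
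\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Billingsley(1995)]{Bill95}
Billingsley, P. (1995). \emph{Probability and Measure}, 3rd edn. Wiley,
New York.

\bibitem[Casey and Papastathopoulos(2023)]{CP23}
Casey, A. and Papastathopoulos, I. (2023). Decomposable tail graphical
models. arXiv:2302.05182.

\bibitem[Heffernan and Resnick(2007)]{HR07}
Heffernan, J.~E. and Resnick, S.~I. (2007). Limit laws for random
vectors with an extreme component. \emph{Ann. Appl. Probab.}
\textbf{17}, 537--571.

\bibitem[Heffernan and Tawn(2004)]{HT04}
Heffernan, J.~E. and Tawn, J.~A. (2004). A conditional approach for
multivariate extreme values (with discussion). \emph{J. R. Statist.
Soc. B} \textbf{66}, 497--546.

\bibitem[Jan{\ss}en and Segers(2014)]{JS14}
Jan{\ss}en, A. and Segers, J. (2014). Markov tail chains. \emph{J.
Appl. Probab.} \textbf{51}, 1133--1153. arXiv:1304.7637.

\bibitem[Karr(1975)]{Karr75}
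Karr, A.~F. (1975). Weak convergence of a sequence of Markov chains.
\emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} \textbf{33}, 41--48.

\bibitem[Kulik and Soulier(2015)]{KS15}
Kulik, R. and Soulier, P. (2015). Heavy tailed time series with
extremal independence. \emph{Extremes} \textbf{18}, 273--299.
arXiv:1307.1501.

\bibitem[Papastathopoulos et~al.(2024)]{PCT24}
Papastathopoulos, I., Casey, A. and Tawn, J.~A. (2024). Hidden tail
chains and recurrence equations for dependence parameters associated
with extremes of stationary higher-order Markov chains. \emph{Adv.
Appl. Probab.}, published online December 2024. arXiv:1903.04059.

\bibitem[Papastathopoulos et~al.(2017)]{PSTB17}
Papastathopoulos, I., Strokorb, K., Tawn, J.~A. and Butler, A. (2017).
Extreme events of Markov chains. \emph{Adv. Appl. Probab.} \textbf{49},
134--161. arXiv:1510.08920.

\bibitem[Perfekt(1994)]{Perfekt94}
Perfekt, R. (1994). Extremal behaviour of stationary Markov chains with
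applications. \emph{Ann. Appl. Probab.} \textbf{4}, 529--548.

\bibitem[Resnick and Zeber(2013)]{RZ13}
Resnick, S.~I. and Zeber, D. (2013). Asymptotics of Markov kernels and
the tail chain. \emph{Adv. Appl. Probab.} \textbf{45}, 186--213.
arXiv:1112.5747.

\bibitem[Segers(2007)]{Segers07}
Segers, J. (2007). Multivariate regular variation of heavy-tailed
Markov chains. arXiv:math/0701411.

\bibitem[Segers(2020)]{Segers20}
Segers, J. (2020). One- versus multi-component regular variation and
extremes of Markov trees. \emph{Adv. Appl. Probab.} \textbf{52},
855--878. arXiv:1902.02226.

\bibitem[Smith(1992)]{Smith92}
Smith, R.~L. (1992). The extremal index for a Markov chain. \emph{J.
Appl. Probab.} \textbf{29}, 37--45.

\bibitem[van~der Vaart(1998)]{vdV98}
van~der Vaart, A.~W. (1998). \emph{Asymptotic Statistics}. Cambridge
University Press.

\end{thebibliography}

\end{document}
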